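\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\AB{\mathcal{AB}}
\newcommand\AK{\mathcal{AK}}
\newcommand\cR{\mathcal{R}}
\newcommand\go{\mathsf{B}}
\newcommand\gok{\mathsf{K}}
\newcommand\OO{\mathbb{O}}
\newcommand\rOO{\mathbf{O}}
\newcommand\lOO{\widetilde{\mathbf{O}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newcommand\diag[1]{\,\begin{tikzpicture}[baseline=-0.5ex]#1\end{tikzpicture}\,}
\newcommand\capmor{\diag{\draw (-.15,-.15)--(-.15,0) arc(180:0:.15)--(.15,-.15);}}
\newcommand\cupmor{\diag{\draw (-.15,.15)--(-.15,0) arc(180:360:.15)--(.15,.15);}}
\newcommand\crossmor{\diag{\draw (.2,-.2)--(-.2,.2); \draw (-.2,-.2)--(.2,.2);}}
\newcommand\poscross{\diag{\draw (.2,-.2)--(-.2,.2);
  \draw[white,line width=3pt] (-.2,-.2)--(.2,.2); \draw (-.2,-.2)--(.2,.2);}}
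\newcommand\dotmor[1]{\diag{\draw (0,-.2)--(0,.2); \filldraw[fill=#1] (0,0) circle (1.5pt);}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bubbles as determinants]{Bubbles as determinants in the affine Brauer and Kauffman categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Savage and Webster that express the action of bubbles on a brick, in a module category over the affine Brauer or Kauffman category, in terms of the minimal polynomial of the dot. In each case we rewrite one defining relation as a rank-one perturbation of a matrix and take its determinant. Nothing is used beyond the defining relations and linear algebra.
\end{abstract}

\maketitle

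%=====================
\section{Introduction}
%=====================

The \emph{affine Brauer category} $\AB$ of Rui and Song \cite{RS19} and the \emph{affine Kauffman category} $\AK$ of Gao, Rui and Song \cite{GRS22} are monoidal categories of unoriented string diagrams, assembled from cups, caps, crossings and dots. Closed dotted loops are called \emph{bubbles}. When one of these categories acts on a $\kk$-linear category, the bubbles act by scalars on every \emph{brick}, meaning an object $L$ with $\End(L)=\kk$. Savage and Webster \cite[Ths.~4.2 \& 5.6]{SW24} proved that all these scalars can be read off from the minimal polynomial $m$ of the dot on a strand next to $L$. In the Brauer case, if $\omega_r$ is the value of the bubble with $r$ dots, their formula is
\begin{equation}\label{main}
  \OO_L(u) := 1+\frac{2u}{2u-1}\sum_{r\ge0}\omega_r u^{-r-1}
  = \frac{\left((-1)^{\deg m}u-\frac12\right)m(-u)}{\left(u-\frac12\right)m(u)}.
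\end{equation}

Our aim is to give a simpler proof of this formula and of its Kauffman analogue. The Brauer argument can be described almost in full here. The dotted caps span a vector space $V$ of dimension $\deg m$. On $V$, the dot $x$ has characteristic polynomial $m$, the cup-cap $e$ has rank at most one, and the rule for moving a dot through the crossing $s$ reads $xs+sx+1=e$. This rule can be rewritten as
\begin{equation}\label{key}
  \left(s+\tfrac1{2u}\right)(u+x) = (u-x)\left(s-\tfrac1{2u}\right)+e .
\end{equation}
Taking determinants of both sides gives
\begin{equation}\label{detB}
  \OO_L(u)=\frac{\det(u+x)}{\det(u-x)}\cdot
  \frac{\det\left(s+\frac1{2u}\right)}{\det\left(s-\frac1{2u}\right)} .
\end{equation}
The matrix of $s$ is triangular with diagonal $1,-1,1,\dotsc$, and \eqref{main} follows; see Theorem~\ref{thmB}. The same method proves the Kauffman formula, over a field of any characteristic, with triangular matrices replaced by block triangular ones; see Theorem~\ref{thmK}.

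Formula \eqref{main} is a categorical form of the admissibility condition of Ariki, Mathas and Rui \cite{AMR06} for degenerate cyclotomic Birman--Murakami--Wenzl (BMW) algebras. Goodman \cite{Goo11} showed that this condition is necessary. He expands the effect of a crossing on an arbitrary power of the dot, extracts a linear system for the $\omega_r$, and identifies its solution by means of Schur $q$-functions. For the nondegenerate algebras, the corresponding steps are in \cite{WY11,Goo10}, and the admissibility condition is that of Rui and Xu \cite{RX09}. The proof in \cite{SW24} uses generating functions instead. It first establishes a curl relation and an infinite grassmannian relation, then shows that the annihilator of the dot is closed under a certain operation. This determines $\OO_L$ up to the choice of one sign, which is fixed by a second curl computation.

Each of these proofs rests on an exact formula for passing arbitrarily many dots through a crossing. We need only the leading term of that formula, since a determinant ignores the entries off the diagonal of a triangular matrix. No linear system has to be solved, no sign is left to be determined, and none of the auxiliary relations is needed. Formula \eqref{detB} also accounts for the shape of the answer: the quotient $m(-u)/m(u)$ comes from the dot, and the factors $u\pm\frac12$ come from the crossing.

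The space $V$ is not new. It is the two-strand module studied in \cite{AMR06,WY11,Goo11}, and the triangularity of $s$ can be seen in \cite[Lem.~2.6]{Goo11}. Generating functions for bubbles go back to Nazarov \cite{Naz96}, and operators such as $s\pm\frac1{2u}$ are familiar from the Yang--Baxter and reflection equations; see, for example, \cite{IO05}. Our contribution is to take the determinant of \eqref{key} and of its analogue \eqref{keyK}. We have not found the resulting formulas in the literature.

Bubble generating functions have recently been used to relate $\AB$ and $\AK$ to categorified iquantum groups \cite{GRS26,BSW26,GHRS26}. In particular, Brundan, Savage and Webster \cite[\S4]{BSW26} give a version of \eqref{main} for objects that need not be bricks, with $m$ replaced by a suitable monic polynomial with central coefficients. We do not treat that extension, and the comparison above does not cover its proof.

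%===================================
\section{The affine Brauer category}
%===================================

This section and the next fix notation, following the conventions of \cite{SW24}. Throughout, $\kk$ is a field. Whenever $\AB$ is under discussion, its characteristic is not $2$. We write composition as juxtaposition, and we identify a rational function of $u$ with its expansion in powers of $u^{-1}$.

\begin{defin}[{\cite[Def.~1.2]{RS19}, \cite[Def.~2.1]{SW24}}]
The strict $\kk$-linear monoidal category $\AB$ has one generating object $\go$ and four generating morphisms
\begin{gather*}
  \varepsilon=\capmor\colon\go\otimes\go\to\one,\qquad
  \eta=\cupmor\colon\one\to\go\otimes\go,\\
  s=\crossmor\colon\go\otimes\go\to\go\otimes\go,\qquad
  x=\dotmor{white}\colon\go\to\go .
\end{gather*}
Put $x_1=1\otimes x$, $x_2=x\otimes1$ and $e=\eta\varepsilon$. The defining relations are
\begin{gather}
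  (1\otimes\varepsilon)(\eta\otimes1)=1=(\varepsilon\otimes1)(1\otimes\eta),\label{zigzag}\\
  \varepsilon s=\varepsilon,\qquad
  \varepsilon x_2=-\varepsilon x_1,\qquad
  x_2s-sx_1=1-e,\label{relB}
\end{gather}
together with $s^2=1$, the braid relation, and $(1\otimes\varepsilon)(s\otimes1)=(\varepsilon\otimes1)(1\otimes s)$.
\end{defin}

We will use only \eqref{zigzag}, \eqref{relB}, and the equality $x_1x_2=x_2x_1$, which holds in any monoidal category. The bubble with $r$ dots is $\varepsilon x_1^r\eta$, and the generating function of \cite[\S2]{SW24} is
\begin{equation}\label{defOB}
  \OO(u)=1+\frac{2u}{2u-1}\sum_{r\ge0}(\varepsilon x_1^r\eta)\,u^{-r-1}.
\end{equation}

%=====================================
\section{The affine Kauffman category}
%=====================================

Here the characteristic of $\kk$ is arbitrary, and we fix $z,t\in\kk^\times$.

\begin{defin}[{\cite[Def.~1.3]{GRS22}, \cite[Def.~3.1]{SW24}}]
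The strict $\kk$-linear monoidal category $\AK$ has one generating object $\gok$. Its morphisms are generated by a cap $\varepsilon$, a cup $\eta$, an invertible crossing $g=\poscross$ and an invertible dot $x=\dotmor{black}$. With $x_1$, $x_2$ and $e$ as before, the defining relations are \eqref{zigzag},
\begin{gather}
  \varepsilon g=t^{-1}\varepsilon,\qquad
  \varepsilon x_2=\varepsilon x_1^{-1},\qquad
  x_1g=g^{-1}x_2,\label{relK}\\
  g-g^{-1}=z(1-e),\qquad
  \varepsilon\eta=\frac{t-t^{-1}}{z}+1,\label{skein}
\end{gather}
together with the braid relation and $(1\otimes\varepsilon)(g^{-1}\otimes1)=(\varepsilon\otimes1)(1\otimes g)$.
\end{defin}

The last two relations will not be used. Our formulas become shorter in terms of the rational function
\begin{equation}\label{defa}
  a=\frac{zu}{u^2-1},\qquad\text{which satisfies}\qquad
  ua=z+u^{-1}a,\qquad a(u^{-1})=-a(u).
\end{equation}
The two generating functions of \cite[\S3]{SW24} are then given by
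\begin{equation}\label{defOK}
\begin{aligned}
  (1-a)\,\rOO(u)&=t^{-1}-ua+z\sum_{r\ge0}(\varepsilon x_1^r\eta)\,u^{-r},\\
  (1+a)\,\lOO(u)&=t+ua-z\sum_{r\ge0}(\varepsilon x_2^r\eta)\,u^{-r}.
\end{aligned}
\end{equation}
Multiplying through by $u^2-1$ recovers the form in which they appear there. By \eqref{skein}, the constant term of $\rOO(u)$ is $t$.

%==========================================================
\section{Module categories over the affine Brauer category}
%==========================================================

Let $\cR$ be a $\kk$-linear category on which $\AB$ acts by endofunctors, and let $L\in\cR$ be a brick. We use the same symbol for a morphism of $\AB$ and for its component at $L$. Thus $\varepsilon x_1^r\eta=\omega_r1_L$ for some $\omega_r\in\kk$, and \eqref{defOB} becomes the series $\OO_L(u)$ of \eqref{main}.

We assume that the dot $x\in\End(\go L)$ has a minimal polynomial $m$, and we set $d=\deg m$. In \cite{SW24}, the category $\cR$ is taken to be locally finite abelian or schurian in order to ensure that $m$ exists. We need no other finiteness condition.

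%------------------------------------
\subsection{The space of dotted caps}
%------------------------------------

Put
\[
  v=\varepsilon\in\Hom(\go^2L,L),\qquad
  V=\{\,vf(x_1): f\text{ a polynomial over }\kk\,\}.
\]
Endomorphisms of $\go^2L$ act on $\Hom(\go^2L,L)$ by composition on the right, so \emph{we write operators to the right of vectors}. Define a linear form $\tau$ on $V$ by $w\eta=\tau(w)1_L$. Then
\begin{equation}\label{rankone}
  we=\tau(w)v\quad\text{for }w\in V,\qquad\qquad \tau(vx_1^r)=\omega_r .
\end{equation}
We write $x$ for the operator on $V$ induced by $x_1$. All determinants below are taken on $V\otimes\kk(u)$, and are equal to $1$ if $V=0$.

\begin{lem}\label{caps}
The vectors $v,vx,\dotsc,vx^{d-1}$ form a basis of $V$, and $\det(u-x)=m(u)$. Moreover, if $A$ is an invertible operator on $V\otimes\kk(u)$ and $\gamma\in\kk(u)$, then
\begin{equation}\label{mdl}
  \frac{\det(A+\gamma e)}{\det A}=1+\gamma\,\tau(vA^{-1}).
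\end{equation}
\end{lem}

\begin{proof}
By \eqref{zigzag}, the functor $\go$ is adjoint to itself. The resulting bijection $\End(\go L)\to\Hom(\go^2L,L)$ sends $f(x)$ to $vf(x_1)$. Hence $vf(x_1)=0$ exactly when $m$ divides $f$. This gives the basis, and in this basis $x$ is the companion matrix of $m$.

Equation \eqref{mdl} is the matrix determinant lemma. Indeed, by \eqref{rankone}, the operator $eA^{-1}$ sends $w$ to $\tau(w)\,vA^{-1}$. It therefore has rank at most one and trace $\tau(vA^{-1})$, and so $\det(1+\gamma eA^{-1})=1+\gamma\,\tau(vA^{-1})$.
\end{proof}

\begin{lem}\label{triangular}
The space $V$ is stable under $s$, and $xs+sx+1=e$ on $V$. In the basis of Lemma~\ref{caps}, the matrix of $s$ is triangular with diagonal entries $1,-1,1,\dotsc,(-1)^{d-1}$.
\end{lem}

\begin{proof}
Since $x_1$ and $x_2$ commute and $vx_2=-vx_1$, we have $wx_2=-wx_1$ for all $w\in V$. The last relation in \eqref{relB} therefore gives
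\[
  wx_1s=-wsx_1-w+we,\qquad w\in V.
\]
Starting from $vs=v$ and taking $w=vx_1^k$, we see by induction that, for all $k\ge0$, the element $vx_1^ks$ is $(-1)^kvx_1^k$ plus a linear combination of the $vx_1^j$ with $j<k$. All three assertions follow.
\end{proof}

%-----------------------------------
\subsection{Calculation of the bubbles}
%-----------------------------------

We can now prove the main formula.

\begin{theo}[{\cite[Th.~4.2]{SW24}}]\label{thmB}
We have
\[
  \OO_L(u)=\frac{\left((-1)^du-\frac12\right)m(-u)}{\left(u-\frac12\right)m(u)} .
\]
\end{theo}

\begin{proof}
The operator $A=(u-x)\left(s-\frac1{2u}\right)$ is invertible, and Lemma~\ref{triangular} gives
\[
  \left(s+\tfrac1{2u}\right)(u+x)-A=sx+xs+1=e .
\]
Since $vs=v$, we have $vA^{-1}=\frac{2u}{2u-1}\,v(u-x)^{-1}$. Thus
\[
  \OO_L(u)
  \overset{\eqref{rankone}}{=}1+\tau(vA^{-1})
  \overset{\eqref{mdl}}{=}\frac{\det(A+e)}{\det A}
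  =\frac{\det(u+x)}{\det(u-x)}\cdot
   \frac{\det\left(s+\frac1{2u}\right)}{\det\left(s-\frac1{2u}\right)} .
\]
The first fraction on the right is $(-1)^dm(-u)/m(u)$. In the second, each pair $1,-1$ of diagonal entries of $s$ contributes the same factor $\frac1{4u^2}-1$ to the numerator and to the denominator. So the second fraction is $1$ if $d$ is even, and $\left(u+\frac12\right)/\left(u-\frac12\right)$ if $d$ is odd.
\end{proof}

%--------------------------------------------
\subsection{Admissibility in the Brauer case}
%--------------------------------------------

If $m(u)=\prod_{i=1}^d(u-u_i)$, then Theorem~\ref{thmB} can be rearranged as
\begin{equation}\label{adm}
  \sum_{r\ge0}\omega_ru^{-r}
  =-u+\frac12+\left(u-\frac{(-1)^d}{2}\right)\prod_{i=1}^d\frac{u+u_i}{u-u_i},
\end{equation}
which is the admissibility condition in the form given in \cite[Lem.~3.8]{AMR06}.

\begin{rem}
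The argument also applies to algebras. Consider the two-strand degenerate cyclotomic BMW algebra with parameters $\omega_r$ and $u_1,\dotsc,u_d$, over a commutative ring $R$ in which $2$ is invertible. Suppose that $e,ex_1,\dotsc,ex_1^{d-1}$ are linearly independent. Let $V$ be their span, and put $v=e$. Then \eqref{rankone} holds, as does \eqref{relB} with $e$ in place of $\varepsilon$. The proofs of \eqref{mdl}, Lemma~\ref{triangular} and Theorem~\ref{thmB} remain valid with determinants taken over $R(\!(u^{-1})\!)$, where $u-x$ and $s-\frac1{2u}$ are still invertible. So \eqref{adm} holds. Up to the standard anti-involution of the algebra, this is the implication $(1)\Rightarrow(4)$ of \cite[Th.~5.2]{Goo11}.
\end{rem}

%============================================================
\section{Module categories over the affine Kauffman category}
%============================================================

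Now let $L$ be a brick in a module category over $\AK$, and assume that the dot on $\gok L$ has a minimal polynomial $m$, of degree $d$. The dot is invertible, so $M:=m(0)$ is nonzero. Set
\[
  \check m(u)=M^{-1}u^dm(u^{-1}),\qquad
  \delta=\begin{cases}1&\text{if $d$ is even},\\0&\text{if $d$ is odd},\end{cases}
  \qquad b=u^{-\delta}a .
\]
Let $\rOO_L$ and $\lOO_L$ be the series by which \eqref{defOK} acts on $L$. Define $v$, $V$, $\tau$ and $x$ as in the previous section. Equation \eqref{rankone} and Lemma~\ref{caps} still hold, since they depend only on \eqref{zigzag}.

%------------------------------------
\subsection{Analysis of the crossing}
%------------------------------------

The first lemma is the analogue of the relation $xs+sx+1=e$; compare \cite[\S3]{WY11}.

\begin{lem}\label{stable}
The space $V$ is stable under $g^{\pm1}$. On $V$, we have $x_2=x^{-1}$ and
\begin{equation}\label{xgx}
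  xgx=g^{-1}=g-z+ze .
\end{equation}
In particular, the operator $h:=xg$ satisfies $h^2=1$.
\end{lem}

\begin{proof}
The space $V$ is stable under $x_1^{-1}$, which is a polynomial in $x_1$. Since $x_1$ and $x_2$ commute and $vx_2=vx_1^{-1}$, the morphism $x_2$ acts on $V$ as $x^{-1}$. By \eqref{relK} and \eqref{skein},
\[
  x_1g=g^{-1}x_2=(g-z+ze)x_2 .
\]
Starting from $vg=t^{-1}v$, induction on $k$ now shows that $vx_1^kg\in V$ for all $k\ge0$. So $V$ is stable under $g$, hence under $g^{-1}$, and the displayed equation restricts to \eqref{xgx}.
\end{proof}

The operators $g$ and $h$ are block triangular in a common basis, obtained by applying them alternately to $v$. This is the pattern behind the CMV matrices of \cite{CMV03}. Note that $g-ua$ is invertible, because $ua$ is a nonconstant rational function.

\begin{lem}\label{blocks}
If $d\ge1$, then there is a scalar $\kappa\in\kk^\times$ such that $\kappa^{-1}-\kappa=\delta z$ and
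\begin{equation}\label{ratio}
  (t^{-1}-ua)\,\frac{\det(h+a)}{\det(g-ua)}=\kappa-(-1)^db .
\end{equation}
\end{lem}

\begin{proof}
Let $w_1=v$, $w_2=w_1h$, $w_3=w_2g$, $w_4=w_3h$, and so on, and let $V_j$ be the span of $w_1,\dotsc,w_j$. We have $h^2=1$, and the operator $g^2-zg-1=-zeg$ has image in $\kk v$. Thus $w_1g=t^{-1}w_1$ and, for $k\ge1$,
\begin{align*}
  w_{2k-1}h&=w_{2k}, & w_{2k}h&=w_{2k-1},\\
  w_{2k}\,g&=w_{2k+1}, & w_{2k+1}\,g&\in w_{2k}+zw_{2k+1}+\kk w_1 .
\end{align*}
So $V_j$ is stable under $h$ when $j$ is even, and under $g$ when $j$ is odd. If $V_j=V_{j+1}$ for some $j\ge1$, then this subspace is stable under both operators, hence under $x=hg^{-1}$, and so it is all of $V$. Therefore $w_1,\dotsc,w_d$ is a basis of $V$.

We compute the determinants in this basis. Each pair $(w_{2k-1},w_{2k})$ of basis vectors contributes $a^2-1$ to $\det(h+a)$. The vector $w_1$ contributes $t^{-1}-ua$ to $\det(g-ua)$, and each pair $(w_{2k},w_{2k+1})$ contributes
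\[
  ua(ua-z)-1\overset{\eqref{defa}}{=}a^2-1 .
\]
After cancellation, only the block containing $w_d$ matters.

If $d$ is odd, then the two determinants involve the same number of pairs, and $h$ acts on the line $V/V_{d-1}$ by a scalar $\kappa$ with $\kappa^2=1$. The left side of \eqref{ratio} is then $\kappa+a$.

If $d$ is even, then $h$ has one more pair than $g$, and $g$ acts on $V/V_{d-1}$ by a scalar, which we call $-\kappa$. Since $v\in V_{d-1}$, we have $\kappa^2+z\kappa=1$. By \eqref{defa}, the left side of \eqref{ratio} is then $(a^2-1)/(-\kappa-ua)=\kappa-u^{-1}a$.
\end{proof}

%-----------------------------------
\subsection{Calculation of the bubbles}
%-----------------------------------

One determinant now gives both the bubbles and the constraint on $M$.

\begin{theo}[{\cite[Th.~5.6]{SW24}}]\label{thmK}
If $d$ is even, then $z=t^{-1}M-tM^{-1}$, and if $d$ is odd, then $M=\pm t$. In both cases,
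\begin{align}
  \rOO_L(u)&=\frac{tu^2-zMu^{1-\delta}-t}{u^2-zu-1}\cdot\frac{\check m(u)}{m(u)},\label{right}\\
  \lOO_L(u)=\rOO_L(u^{-1})
  &=\frac{t^{-1}u^2+zM^{-1}u^{1-\delta}-t^{-1}}{u^2+zu-1}\cdot\frac{m(u)}{\check m(u)},\label{left}
\end{align}
where $u^{-1}$ is substituted into the rational function \eqref{right}.
\end{theo}

\begin{proof}
In our notation, the first sentence of the theorem and \eqref{right} say that
\begin{equation}\label{goal}
  t^{-1}M-tM^{-1}=\delta z,\qquad
  (1-a)\,\rOO_L(u)=(t-Mb)\,\frac{\check m(u)}{m(u)} .
\end{equation}
If $d=0$, then $M=1$ and all bubbles vanish on $L$. In that case $z=t^{-1}-t$ by \eqref{skein}, and \eqref{goal} follows from \eqref{defa} and \eqref{defOK}.

Suppose that $d\ge1$, and put $A=(u-x)(g-ua)$. Then
\begin{equation}\label{keyK}
  (h+a)(ux-1)-A=u(xgx-g)+(u^2-1)a\overset{\eqref{xgx}}{=}zu\,e .
\end{equation}
Since $vg=t^{-1}v$, we have $vA^{-1}=(t^{-1}-ua)^{-1}\,v(u-x)^{-1}$. Thus
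\[
  \frac{(1-a)\,\rOO_L(u)}{t^{-1}-ua}
  \overset{\eqref{defOK}}{=}1+zu\,\tau(vA^{-1})
  \overset{\eqref{mdl}}{=}\frac{\det(ux-1)}{\det(u-x)}\cdot\frac{\det(h+a)}{\det(g-ua)} .
\]
Now $\det(ux-1)=(-1)^dM\check m(u)$, so Lemma~\ref{blocks} gives
\[
  (1-a)\,\rOO_L(u)=\left((-1)^dM\kappa-Mb\right)\frac{\check m(u)}{m(u)} .
\]
Evaluating at $u=\infty$, where $a$ and $b$ vanish, shows that $(-1)^dM\kappa=t$. Together with $\kappa^{-1}-\kappa=\delta z$, this proves \eqref{goal}.

It remains to prove \eqref{left}. Since $x_2$ acts on $V$ as $x^{-1}$, the two sums in \eqref{defOK} act on $L$ as the rational functions
\[
  \Omega(u)=\tau\left(v\,\frac{u}{u-x}\right),\qquad
  \widetilde\Omega(u)=\tau\left(v\,\frac{u}{u-x^{-1}}\right).
\]
The identity $\frac{u^{-1}}{u^{-1}-x}+\frac{u}{u-x^{-1}}=1$ gives $\Omega(u^{-1})+\widetilde\Omega(u)=\omega_0$. Using $z\omega_0=t-t^{-1}+z$ and \eqref{defa}, we obtain
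\[
  (1+a)\,\rOO_L(u^{-1})=t^{-1}+u^{-1}a+z\,\Omega(u^{-1})
  =t+ua-z\,\widetilde\Omega(u)=(1+a)\,\lOO_L(u).
\]
Finally, the substitution $u\mapsto u^{-1}$ sends $b$ to $-b-\delta z$, and $\check m/m$ to $M^{-2}m/\check m$. So \eqref{goal} gives
\[
  (1+a)\,\rOO_L(u^{-1})
  =\frac{t+Mb+\delta zM}{M^2}\cdot\frac{m(u)}{\check m(u)}
  =\left(t^{-1}+M^{-1}b\right)\frac{m(u)}{\check m(u)},
\]
which is the second equality in \eqref{left}.
\end{proof}

\end{document}
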